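\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sq}{\subseteq}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{A short proof of uniqueness of coarse medians on products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fioravanti and Sisto proved that a finite product of bushy hyperbolic spaces carries exactly one coarse median structure. We give a short, self-contained proof of their theorem, with uniform constants. It uses neither the theory of quasiflats nor that of median metric spaces.
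\end{abstract}

\maketitle

\section{Introduction}

A coarse median, in the sense of Bowditch \cite{Bow13}, is a ternary operation on a metric space that obeys the laws of a median algebra up to bounded error. Hyperbolic spaces, CAT(0) cube complexes and mapping class groups all carry one. Coarse medians at bounded distance from each other are said to define the same \emph{coarse median structure}, and one would like to know when the metric alone determines this structure. For a group where it does, every automorphism falls within the theory developed in \cite{Fio24}.

Niblo, Wright and Zhang proved uniqueness for geodesic hyperbolic spaces \cite[Theorem~4.2]{NWZ19}. On the other hand, Mangioni constructed a continuum of structures on mapping class groups of complexity at least two, and on many right-angled Artin and Coxeter groups \cite{Man26}. The first non-hyperbolic groups with a unique structure were found by Fioravanti and Sisto \cite{FS25}, and the purpose of this note is to give a simpler proof of their main theorem. Call a hyperbolic space \emph{bushy} if, for some $\lambda\geq 0$, each of its points sees three boundary points with pairwise Gromov products at most $\lambda$.

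\begin{thmintro}[{\cite[Theorem~A]{FS25}}]\label{thmintro:A}
There is exactly one coarse median structure on any finite product of bushy geodesic hyperbolic spaces.
\end{thmintro}

The factors need not be proper, and no assumption is made on the rank of the coarse medians. Our argument also bounds the distance between two coarse medians in terms of their constants, the number of factors, and the hyperbolicity and bushiness constants. The second theorem of \cite{FS25}, on relative hyperbolicity, is independent of this one and we do not revisit it.

The proof in \cite{FS25} has two stages. The first identifies the median on asymptotic cones, which are products of $\R$--trees, by combining Zeidler's metrisation theorem \cite{Zei16} with a rigidity theorem of Bowditch for median metric spaces \cite[Proposition~4.8]{Bow18}. The second returns to the space itself and shows that maximal flats are quasiconvex. It relies on the machinery of cuboids and limits of families of subsets from \cite[Sections~9--11]{Bow-qf}, and on the coarse surjectivity of quasi-isometric embeddings $\R^p\to\R^p$. We keep the two stages, but use none of these results. Apart from textbook facts on median algebras, hyperbolic spaces and ultralimits, we need only Brouwer's fixed point theorem, invariance of domain and elementary dimension theory.

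\subsection*{Outline and proof ideas}

Section~\ref{sec:prelim} collects standard material. In Section~\ref{sub:trees} we consider a Lipschitz median operator on a product of everywhere branching trees. Topology is needed for just one weak, local statement: the corner of a coordinate rectangle lies between two points of the adjacent sides (Lemma~\ref{lem:corner}). Its proof follows Bowditch's idea of cubulating top-dimensional flats locally and then intersecting them \cite[Section~4]{Bow18}, which is in the tradition of \cite{KL97} and is also used in \cite{BBP26}. In our case a single finite cube complex is enough, and we never need to know that its cubes are convex. The local statement already forces \emph{open} convex sets to be products, by an argument in the spirit of the Tietze--Nakajima theorem, and there are enough open convex sets to determine the median.

In Section~\ref{sub:hyp} we prove Theorem~\ref{thmintro:A}(=\ref{thm:main}). Suppose that $w$ lies well inside the box spanned by $x$ and $y$, and move $x$ and $y$ towards $w$ by repeatedly halving their distance to it. The result on trees shows that, relative to the current scale, both points stay close to the original interval until that scale is bounded. So $w$ is uniformly close to the interval. Bushiness lets us push any three points outwards until this applies to them and to their centre, and the theorem follows.

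\section{Preliminaries}\label{sec:prelim}

\subsection{Median algebras}

A \emph{median operator} on a set $\Om$ is a symmetric map $\mu\colon\Om^3\to\Om$ such that $\mu(x,x,y)=x$ and
\begin{equation}\label{eq:assoc}
\mu(\mu(x,w,y),w,z)=\mu(x,w,\mu(y,w,z)).
\end{equation}
We write $[x,y]=\{\mu(x,y,z)\mid z\in\Om\}$ for the \emph{interval} between $x$ and $y$; this notation will never denote a geodesic. A set is \emph{convex} if it contains the interval between any two of its points. A \emph{halfspace} is a convex set whose complement is convex, both being nonempty. We use the following basic facts, for which see \cite{vdV93,Rol98,Che00}.
\begin{enumerate}
\item[(F1)] Distinct points are separated by a halfspace. A halfspace contains $\mu(x,y,z)$ if and only if it contains at least two of $x,y,z$.
\item[(F2)] Intervals are convex, $\mu(x,y,\cdot)$ is a homomorphism retracting $\Om$ onto $[x,y]$, and $[x,y]\cap[y,z]\cap[z,x]=\{\mu(x,y,z)\}$. The operations $a\wedge b=\mu(x,a,b)$ and $a\vee b=\mu(y,a,b)$ make $[x,y]$ a distributive lattice with minimum $x$ and maximum $y$, whose lattice median is $\mu$.
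\item[(F3)] The convex hull of a nonempty convex set $H$ and a point $s$ is $\bigcup_{z\in H}[s,z]$.
\item[(F4)] Finite sets generate finite subalgebras. A finite median algebra $M$ is the vertex set of a CAT(0) cube complex $\Gamma(M)$, whose hyperplanes cut out precisely the halfspaces of $M$. Nonempty convex subsets of $M$ span contractible subcomplexes.
\end{enumerate}

Now let $\Om$ be a geodesic space, and let $\mu$ be \emph{Lipschitz}, that is, $L$--Lipschitz in each variable for some $L$. Retracting geodesics onto intervals shows that convex sets are path-connected. Also, $[s,z]$ lies within $L\,d(s,z)$ of $s$. By (F3) and induction, the convex hull of $k$ points therefore has diameter at most a constant times their diameter, the constant depending only on $k$ and $L$.

The following construction is well known; compare \cite{Bow13,Bow16}.

\begin{lem}\label{lem:realise}
Let $\mu$ be a Lipschitz median operator on a geodesic space $\Om$, and let $M\sq\Om$ be a finite subalgebra. The inclusion of $M$ extends to a topological embedding $\Gamma(M)\to\Om$ that sends each cube into the convex hull of its vertices.
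\end{lem}
\begin{proof}
For each hyperplane $h$, choose an edge $a_hb_h$ crossing it and an arc $\gamma_h\sq[a_h,b_h]$ from $a_h$ to $b_h$. The maps $\pi_h=\mu(a_h,b_h,\cdot)$ are the coordinates of a homomorphism $\Pi\colon\Om\to\prod_h[a_h,b_h]$. For $v\in M$, the point $\pi_h(v)\in\{a_h,b_h\}$ records the side of $h$ containing $v$. We can thus regard $\Gamma(M)$ as a subcomplex of the cube $\prod_h\gamma_h$, the vertex $v$ being $\Pi(v)$.

Let $\sigma$ be a cube with opposite vertices $v,v'$, so that $[v,v']$ is the convex hull of its vertices. The map $\Pi$ is injective on $[v,v']$. Indeed, a halfspace $H\sq\Om$ separating two points of $[v,v']$ separates $v$ from $v'$, so $H\cap M$ is a side of some hyperplane $h$. Then $H$ separates $a_h$ from $b_h$, and (F1) gives $\pi_h^{-1}(H)=H$.

For each $h$ crossing $\sigma$, let $v_h$ be the neighbour of $v$ across $h$. Given $t=(t_h)\in\sigma$, form the join
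\[ \iota(t)=\bigvee_{h\text{ crossing }\sigma}\mu(v,v_h,t_h) \]
in the lattice $[v,v']$. The image under $\Pi$ of $\mu(v,v_h,t_h)$ is $\Pi(v)$ with its $h$--coordinate changed to $t_h$, and so $\Pi(\iota(t))=t$. This equation characterises $\iota(t)$ in $[v,v']$. Hence the maps defined on different cubes agree on common faces and restrict to the inclusion on $M$. The resulting map $\iota$ is continuous, and $\Pi$ is a continuous left inverse.
\end{proof}

\subsection{Coarse median spaces}

We use the definition of \cite{FS25}, which is equivalent to Bowditch's by \cite{NWZ19}. A \emph{$C$--coarse median} on a metric space $X$ is a symmetric map $\mu\colon X^3\to X$ such that $\mu(x,x,y)=x$, the two sides of \eqref{eq:assoc} are always within distance $C$, and
\[ d(\mu(x,y,z),\mu(x',y,z))\leq C\,d(x,x')+C. \]
Intervals are defined by the same formula as before. The next two properties are standard, and we include the short proof.

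\begin{lem}\label{lem:coarse}
For all $C$ and $r$, there is $K=K(C,r)$ such that the following hold for every $C$--coarse median.
\begin{enumerate}
\item If $a$ and $b$ are within $r$ of $[x,y]$, then every point of $[a,b]$ is within $K$ of $[x,y]$.
\item A point within $r$ of each of $[x,y]$, $[y,z]$, $[z,x]$ is within $K$ of $\mu(x,y,z)$.
\end{enumerate}
\end{lem}
\begin{proof}
Otherwise there are counterexamples in spaces $(X_n,\mu_n)$, with errors tending to infinity. In $\prod_nX_n$, identify two sequences when they stay at bounded distance. The $\mu_n$ induce a genuine median operator on the quotient, and there the counterexamples violate (F2).
\end{proof}

\subsection{Hyperbolic spaces and ultralimits}\label{sub:ultra}

We write $(x|y)_w=\frac12(d(x,w)+d(y,w)-d(x,y))$. Moving $x$ or $y$ along a geodesic towards $w$ does not increase this quantity. A bushy geodesic hyperbolic space satisfies the following, for some $\delta$ depending only on its hyperbolicity and bushiness constants.
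\begin{enumerate}
\item[(H1)] For all $x,y,z,w$, we have $(x|y)_w\geq\min\{(x|z)_w,(z|y)_w\}-\delta$.
\item[(H2)] Any $x,y,z$ have a \emph{centre}: a point $c$ with $(x|y)_c,(y|z)_c,(z|x)_c\leq\delta$.
\item[(H3)] For every $w$ and $R>0$, there are three points at distance $R$ from $w$ whose pairwise Gromov products at $w$ are at most $\delta$.
\end{enumerate}
For (H3), take far terms of sequences converging to the three boundary points, and move them towards $w$. By (H1), any given point has Gromov product greater than $2\delta$ with at most one of the three points in (H3). Hence:
\begin{enumerate}
\item[(H4)] For all $w,u,v$ and $R>0$, there is $w'$ with $d(w,w')=R$ and $(w'|u)_w,(w'|v)_w\leq2\delta$.
\end{enumerate}

Products will carry the maximum metric. The other usual choices are bi-Lipschitz to it, so this only affects constants. An $\R$--tree is \emph{furry} if the complement of each point has at least three components.

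Consider a sequence of pointed products of $p$ geodesic spaces satisfying (H1)--(H3), each equipped with a $C$--coarse median, where $p,\delta,C$ are fixed. Divide the metrics by numbers $r_n\to\infty$ and take the limit along a non-principal ultrafilter $\om$ (see \cite[Chapter~10]{DK18}). The result is a product of $p$ trees by (H1), and these are furry by (H3). All additive errors vanish, so the coarse medians converge to a Lipschitz median operator $\mu_\om$.

\section{Medians on products}

\subsection{Products of trees}\label{sub:trees}

In this subsection $T=\prod_{i=1}^pT_i$ is a product of furry $\R$--trees, and $\mu$ is an arbitrary Lipschitz median operator on $T$. Intervals and convexity refer to $\mu$. An \emph{axial segment} of \emph{direction} $i$ is the product of a nondegenerate geodesic segment of $T_i$ with a point of each other factor.

Compact subsets of $\R$--trees have topological dimension at most $1$, so compact subsets of $T$ have dimension at most $p$ \cite{HW41}. By Lemma~\ref{lem:realise},
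\begin{equation}\label{eq:dim}
\dim\Gamma(M)\leq p\quad\text{for every finite subalgebra }M\sq T.
\end{equation}

\begin{lem}\label{lem:corner}
Let $\alpha,\beta$ be axial segments of different directions with a common endpoint $w$. Then $w\in[a,b]$ for some $a\in\alpha\setminus\{w\}$ and $b\in\beta\setminus\{w\}$.
\end{lem}
\begin{proof}
For some small $\ell>0$, choose tripods $P_i\sq T_i$ with centre $w_i$ and legs of length $2\ell$. After shortening $\alpha$ and $\beta$, we can arrange that each is a leg of one tripod times the centres of the others. Set $P=\prod_iP_i$. A \emph{sheet} is a product $\prod_iS_i$, where $S_i$ is the union of two legs of $P_i$. Note that each of $\alpha,\beta$ is the intersection of the sheets containing it.

\smallskip
\emph{Step 1: a finite cube complex contains all points of $P$ within $\ell$ of $w$.}
Triangulate $P$ finely, with $w$ as a vertex. Let $M$ be the subalgebra generated by the vertices, and view $\Gamma=\Gamma(M)$ as a subset of $T$ by Lemma~\ref{lem:realise}. For a simplex $\tau$, let $H_\tau$ be the convex hull of its vertices. The subcomplex $\Gamma_\tau$ spanned by $M\cap H_\tau$ is contractible and lies in $H_\tau$. By induction on skeleta, there is a continuous map $g\colon P\to\Gamma$ with $g(\tau)\sq\Gamma_\tau$ for all $\tau$. Simplices have at most $p+1$ vertices, so the sets $H_\tau$ are uniformly small when the triangulation is fine. We may thus assume that $g$ moves each point by at most $\ell$.

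Let $q\in P$ be within $\ell$ of $w$, and let $Q=\prod_iQ_i$ be the closed $\ell$--ball about $q$ in a sheet containing $q$. Define $\phi_i\colon T_i\to\R$ to be $d(\cdot,q_i)$ on the component of $T_i\setminus\{q_i\}$ containing one chosen half of $Q_i$, and $-d(\cdot,q_i)$ elsewhere. The product map $\phi\colon T\to\R^p$ is $1$--Lipschitz, vanishes only at $q$, and identifies $Q$ with $[-\ell,\ell]^p$. Under this identification, $z\mapsto\phi(z)-\phi(g(z))$ maps $Q$ to itself. Brouwer's theorem gives a fixed point $z$, and for it $\phi(g(z))=0$. Hence $q=g(z)\in\Gamma$.

\smallskip
\emph{Step 2: near $w$, sheets are subcomplexes.}
Let $N$ be the open neighbourhood of $w$ in $\Gamma$ that meets each cube at $w$ in a corner $[0,\eta)^k$, and meets no other cube. Take $\eta$ so small that $N$ lies in the open $\ell$--ball about $w$. If $S$ is a sheet, then $S\cap N$ is closed in $N$, and by Step~1 it is a $p$--manifold without boundary.

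Let $\sigma$ be an open $p$--cube at $w$. It is open in $\Gamma$ by \eqref{eq:dim}. By invariance of domain, $S\cap N\cap\sigma$ is open in the connected set $N\cap\sigma$. It is also closed there, so it is either empty or all of $N\cap\sigma$. Moreover, the $(p-1)$--skeleton of $\Gamma$ contains no nonempty open subset of a $p$--manifold. Therefore $S\cap N$ is the intersection of $N$ with a union of closed $p$--cubes.

\smallskip
\emph{Step 3: conclusion.}
Intersecting sheets, we see that $\alpha\cap N$ is the intersection of $N$ with a subcomplex, and it is not just $\{w\}$ by Step~1. So $\alpha$ contains an initial piece of an edge $wv$ of $\Gamma$. Likewise, $\beta$ contains an initial piece of an edge $wv'$. Since $\alpha\cap\beta=\{w\}$, these edges are distinct, and so $w\in[v,v']$. Pick $a,b\neq w$ in the two pieces; then $a\in[w,v]$ and $b\in[w,v']$. A halfspace containing $a$ and $b$ but not $w$ would contain $v$ and $v'$, which is impossible. By (F1), $\mu(a,b,w)=w$.
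\end{proof}

\begin{lem}\label{lem:open}
Every open convex set $A\sq T$ is a product of connected subsets of the $T_i$.
\end{lem}
\begin{proof}
Suppose that $A$ contains two axial segments of different directions with a common endpoint. We claim that $A$ contains the rectangle they span. Write this as $[0,s_0]\times[0,t_0]$, with the given segments on the axes. If the claim fails then, since $A$ is open, there is a point $w=(s,t)$ of the rectangle outside $A$ with $s+t$ minimal. We have $s,t>0$, and the segments from $w$ to $(s,0)$ and $(0,t)$ lie in $A$ except for $w$. Lemma~\ref{lem:corner} and convexity now give $w\in A$, a contradiction.

As $A$ is open and connected, any $x,y\in A$ are joined in $A$ by a finite concatenation of axial segments. By the claim, two consecutive segments of different directions can be replaced by the other two sides of their rectangle. For any $i$, we can thus bring all segments of direction $i$ to the start. This shows that changing the $i$--th coordinate of $x$ to $y_i$ gives a point of $A$. Hence $A$ is the product of its projections, which are connected.
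\end{proof}

We can now recover \cite[Proposition~4.1]{FS25}, in the form that we need.

\begin{prop}\label{prop:trees}
Let $x,y,w\in T$. If $w_i$ lies on the geodesic from $x_i$ to $y_i$ for every $i$, then $\mu(x,y,w)=w$.
\end{prop}
\begin{proof}
Suppose that $c=\mu(x,y,w)$ differs from $w$. We will find an open convex set containing $x$ and $y$ but not $w$, contradicting Lemma~\ref{lem:open}.

In the lattice $[c,w]$, choose elements $o$ and $u_1,\dots,u_k>o$ with $u_i\wedge u_j=o$ for $i\neq j$, and with $k\geq1$ as large as possible. A largest $k$ exists by \eqref{eq:dim}, since $o$ and the joins of the $u_j$ form a subalgebra isomorphic to $\{0,1\}^k$. The interval $[o,u_1]$ is totally ordered. Indeed, if $u,v\in[o,u_1]$ were incomparable, then $o'=u\wedge v$ and the $k+1$ elements $u,v,o'\vee u_2,\dots,o'\vee u_k$ would contradict maximality, by distributivity. So $[o,u_1]\setminus\{u_1\}$ is convex, and its preimage
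\[ A=\{z\in T\mid\mu(o,u_1,z)\neq u_1\} \]
under the continuous homomorphism $\mu(o,u_1,\cdot)$ is open and convex.

We have $w\notin A$, because $o\leq u_1\leq w$. The homomorphism $\mu(c,w,\cdot)$ fixes $[o,u_1]$ pointwise and sends $x$ to $c$, so $\mu(o,u_1,x)=\mu(o,u_1,c)=o$. Thus $x\in A$, and similarly $y\in A$.
\end{proof}

\subsection{Products of hyperbolic spaces}\label{sub:hyp}

Let $X=\prod_{i=1}^pX_i$ be a product of geodesic spaces satisfying (H1)--(H3), and let $\mu$ be a $C$--coarse median on $X$.

\begin{prop}\label{prop:deep}
There is $K_0=K_0(p,\delta,C)$ with the following property. Let $x,y,w\in X$ and $R>0$ be such that, for every $i$,
\[ R\leq d(w_i,x_i),\,d(w_i,y_i)\leq2R\qquad\text{and}\qquad(x_i|y_i)_{w_i}\leq5\delta. \]
Then $d(w,[x,y])\leq K_0$.
\end{prop}
\begin{proof}
Write $I=[x,y]$ and assume that $d(w,I)>0$. Fix geodesics from $w_i$ to $x_i$ and to $y_i$. For $0<r\leq R$, let $x(r),y(r)\in X$ be the points whose coordinates lie a fraction $r/R$ of the way along these geodesics. Call $r$ \emph{good} if both $x(r)$ and $y(r)$ are at distance less than $r/3$ from $I$. Then $R$ is good, and every good $r$ satisfies $d(w,I)\leq3r$. Halving repeatedly, we find a good $r$ such that $r/2$ is not good. It suffices to bound this $r$ in terms of $p,\delta,C$.

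Choose $a,b\in I$ within $r/3$ of $x(r),y(r)$ respectively, and $u\in\{x(r/2),y(r/2)\}$ with $d(u,I)\geq r/6$. By Lemma~\ref{lem:coarse}(1),
\begin{equation}\label{eq:far}
d(\mu(a,b,u),u)\geq r/6-K(C,0).
\end{equation}

If there is no bound, take a sequence of such configurations with $r\to\infty$, allowing $X$ and $\mu$ to vary. Divide the metrics by $r$ and pass to an ultralimit based at $w$, as in Section~\ref{sub:ultra}, keeping the same names for the limit points. In the $i$--th tree, the geodesics from $w_i$ to $x(r)_i$ and $y(r)_i$ have length at least $1$. They meet only at $w_i$, by the bound on Gromov products, so their union is a geodesic. The point $u_i$ lies on it at distance at least $1/2$ from both ends, while $a_i$ and $b_i$ are within $1/3$ of the respective ends. Hence $u_i$ lies on the geodesic from $a_i$ to $b_i$. Proposition~\ref{prop:trees} gives $\mu_\om(a,b,u)=u$, contradicting \eqref{eq:far}.
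\end{proof}

Choose a centre for each triple in each $X_i$, symmetrically, with $x$ as the centre of $x,x,y$. This defines a coarse median on $X_i$ \cite[Section~3]{Bow13}, and hence a coordinatewise coarse median $m$ on $X$. So $X$ has a coarse median structure, and the following completes the proof of Theorem~\ref{thmintro:A}.

\begin{thm}\label{thm:main}
There is $D=D(p,\delta,C)$ such that $d(\mu(x,y,z),m(x,y,z))\leq D$ for all $x,y,z\in X$.
\end{thm}
\begin{proof}
Set $c=m(x,y,z)$ and fix $R>2\diam\{x,y,z,c\}$. In each factor, apply (H4) three times to choose successively points $x_i',y_i',z_i'$ at distance $3R/2$ from $x_i,y_i,z_i$ respectively, so that
\[ (x_i'|y_i)_{x_i},\ (x_i'|z_i)_{x_i},\qquad(y_i'|x_i')_{y_i},\ (y_i'|z_i)_{y_i},\qquad(z_i'|x_i')_{z_i},\ (z_i'|y_i')_{z_i} \]
are all at most $2\delta$. The first and third of these bounds give
\[ d(x_i',y_i')\geq d(x_i',x_i)+d(x_i,y_i)+d(y_i,y_i')-8\delta. \]
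The second and fifth give the same inequality for the pair $x,z$, and the fourth and sixth for the pair $y,z$.

Let $w\in\{x,y,c\}$. Since $(x_i|y_i)_{w_i}\leq\delta$, we have
\[ d(x_i',w_i)+d(w_i,y_i')\leq d(x_i',x_i)+d(x_i,y_i)+2\delta+d(y_i,y_i')\leq d(x_i',y_i')+10\delta, \]
that is, $(x_i'|y_i')_{w_i}\leq5\delta$. Also, the distances from $w_i$ to $x_i'$ and $y_i'$ lie between $R$ and $2R$. By Proposition~\ref{prop:deep}, the points $x,y,c$ are all within $K_0$ of $[x',y']$. By Lemma~\ref{lem:coarse}(1), the point $\mu(x,y,z)\in[x,y]$ is then within $K(C,K_0)$ of $[x',y']$.

The same argument applies to the other two pairs. Thus both $c$ and $\mu(x,y,z)$ are uniformly close to each of $[x',y']$, $[y',z']$ and $[z',x']$. By Lemma~\ref{lem:coarse}(2), both are uniformly close to $\mu(x',y',z')$.
\end{proof}

\begin{rmk}
Bushiness was used twice: to make the limit trees furry, and to push points outwards in the last proof (it plays a similar role in \cite[Corollary~4.6]{FS25}). Knowing the median on asymptotic cones would not be enough by itself. For instance, as in \cite[Remark~4.8]{FS25}, transport the standard median of $\R^2$ by the shear $(s,t)\mapsto(s,t+\sqrt{|s|})$. The resulting coarse median is standard on every asymptotic cone, but it sends the triple $(-R,\sqrt R),(0,0),(R,\sqrt R)$ to $(0,0)$ rather than to $(0,\sqrt R)$.
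\end{rmk}

\end{document}
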